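\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\tb}{\mathrm{3b}}
\newcommand{\LIL}{\mathrm{LIL}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hV}{\widehat V}
\allowdisplaybreaks
\title{Self-normalized confidence sequences under minimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

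\begin{abstract}
\noindent
Kutta and Shao recently built asymptotic confidence sequences for time series from a forward and a three-block self-normalizer. Their coverage theorem assumes more than four moments, geometrically decaying dependence, a polynomial remainder rate and continuity of the limit law. We prove it under two moments and summable dependence. The forward construction needs no moment assumption: a quenched functional central limit theorem suffices, and for $\beta$-mixing data the ordinary one does. For means of i.i.d.\ data, either limit theorem holds for all weights if and only if the centered data lie in the domain of attraction of the normal law. We also determine all admissible weights, find the optimal remainder rate for the forward construction, and prove continuity of the limit law for the recommended weights. Counterexamples show that the ordinary functional central limit theorem is not enough in general.
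\end{abstract}

\section{Introduction}

An analyst who recomputes a confidence interval after each observation, and stops once it looks convincing, needs coverage at all times simultaneously. Let $(X_i)$ be a stationary time series and $\theta$ a real parameter. Let $C_{n,m}$ be an interval computed from $X_1,\dots,X_n$ after a burn-in of length $m$. The goal is
\begin{equation}\label{eq:goal}
\lim_{m\to\infty}\P(\theta\in C_{n,m}\text{ for all }n\ge m)=1-\alpha .
\end{equation}

For independent data, limits of this type go back to \citet{RS}; see \citet{WS} and \citet{BKL} for modern treatments. \citet{GK} and \citet{GL} consider means of dependent data and estimate the long-run variance. The latter allow nonstationarity, and assume more than two moments and polynomially decaying dependence. At a fixed sample size, self-normalization makes variance estimation unnecessary \citep{KVB,Lobato,Shao10}. \citet{KS} carried this idea over to \eqref{eq:goal}, and their Theorem~3.1 is the closest earlier result. It requires $r>4$ moments, geometric decay of the $L^r$ physical dependence coefficients, and linearization errors of order $n^{-1/2-\eta}$ in $L^r$ with $\eta>1/r$. Continuity of the limit law at the critical value is a further hypothesis.

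At a fixed sample size, a functional central limit theorem (FCLT) and a negligible remainder suffice. We ask how much more is needed for an infinite horizon. Our contributions are the following.
\begin{itemize}
\item \textbf{Two moments and summable dependence.} Both constructions are valid under the $L^2$ condition of \citet{Hannan}.
\item \textbf{No moments for the forward normalizer.} A quenched FCLT with any norming sequence suffices. For $\beta$-mixing sequences, including Harris ergodic Markov chains, the ordinary FCLT therefore suffices.
\item \textbf{A characterization for i.i.d.\ data.} For the mean, each limit theorem holds for all weights exactly when Student's statistic is asymptotically standard normal.
\item \textbf{All weights.} The limit theorem holds for every continuous weight, and a series test decides whether the limit is finite. The limit law has at most one atom, and none for the weights used by \citet{KS}.
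\item \textbf{Counterexamples.} The ordinary FCLT is insufficient for general stationary sequences. For the three-block normalizer it is insufficient even for bounded functions of Markov chains. Our forward remainder condition cannot be relaxed from $o$ to $O$.
\end{itemize}

Several classical ideas enter the proofs. Cutting time into about $\log\log n$ blocks is the standard approach to small deviations \citep{JP,DV}. Passing from martingales to Hannan's condition through a maximal inequality follows \citet{Cuny}. The truncation for infinite variance is that of \citet{GrK} and \citet{Shao97}, and our characterization is modeled on \citet{GGM}. The fixed-time law of the forward statistic was studied by \citet{AP}. All proofs are in the appendix, and none uses a result of \citet{KS}.

\section{Statistical Methodology}

We recall the procedures of \citet{KS}, which we leave unchanged. For a block $I$ of consecutive integers, such as $1{:}n=\{1,\dots,n\}$, let $\hth_I$ be an estimator based on $(X_i)_{i\in I}$, and write
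\[
\hth_I-\theta=\frac1{|I|}\sum_{i\in I}Y_i+R_I
\]
with a stationary influence process $(Y_i)$. Put $S_n=\sum_{i=1}^nY_i$ and $T_n=n(\hth_{1:n}-\theta)$, with $S_0=T_0=0$.

\medskip\noindent\textbf{The two normalizers.}
Let $\mathcal I_{n,m}$ be the family of blocks $\{i+1,\dots,i+m\}\cap(1{:}n)$, $-m<i<n$. For $n\ge m$ define
\[
(\hV^{\fw}_{n,m})^2=\frac1{n^2}\sum_{k=1}^nk^2(\hth_{1:k}-\hth_{1:n})^2,\qquad
(\hV^{\tb}_{n,m})^2=\frac1{2nm}\sum_{I\in\mathcal I_{n,m}}|I|^2(\hth_I-\hth_{1:n})^2 .
\]
With a standard Brownian motion $W$ and $B_x(u)=W(u)-uW(x)/x$, their counterparts are $V^{\fw}(x)^2=x^{-2}\int_0^xB_x(u)^2du$ and
\[
V^{\tb}(x)^2=\frac1{2x}\Big\{\int_0^1B_x(u)^2du+\int_0^{x-1}\big(B_x(u+1)-B_x(u)\big)^2du+\int_{x-1}^xB_x(u)^2du\Big\}.
\]

\medskip\noindent\textbf{Calibration.}
Fix $j\in\{\fw,\tb\}$ and a continuous weight $\rho:[1,\infty)\to(0,\infty)$. Set
\begin{align*}
Z^j_{n,m}&=\frac{|T_n|}{\sqrt n\,\hV^j_{n,m}},& M^j_m&=\sup_{n\ge m}\frac{Z^j_{n,m}}{\rho(n/m)},\\
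Z^j(x)&=\frac{|W(x)|}{\sqrt x\,V^j(x)},& M^j&=\sup_{x\ge1}\frac{Z^j(x)}{\rho(x)},
\end{align*}
where $0/0=0$ and $a/0=\infty$ for $a>0$. Let $q_{1-\alpha}$ be the $(1-\alpha)$-quantile of $M^j$. The interval $C_{n,m}$ has center $\hth_{1:n}$ and half-width $q_{1-\alpha}\rho(n/m)\hV^j_{n,m}/\sqrt n$. The event in \eqref{eq:goal} is thus $\{M_m^j\le q_{1-\alpha}\}$. The recommended weights are
\[
\rho_{\fw}(x)=\log(\mathrm e+\log x)\quad(j=\fw),\qquad \rho_{\LIL}(x)=2\sqrt{\log(\mathrm e+\log x)}\quad(j=\tb).
\]

\medskip\noindent\textbf{The critical level of a weight.}
Let $J_{\fw}(t)=t/2$, $J_{\tb}(t)=t^2/4$ and $\rho_k=\min_{2^k\le x\le2^{k+1}}\rho(x)$. We define
\[
c_j=\inf\Big\{c>0:\ \sum_{k\ge0}\exp\{-J_j(c\rho_k)\}<\infty\Big\}\in[0,\infty].
\]
For nondecreasing $\rho$, the formula for the abscissa of a Dirichlet series gives
\begin{equation}\label{eq:mono}
c_{\fw}=2\limsup_{x\to\infty}\frac{\log\log x}{\rho(x)},\qquad c_{\tb}=2\limsup_{x\to\infty}\frac{\sqrt{\log\log x}}{\rho(x)}.
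\end{equation}

\medskip\noindent\textbf{Why the forward normalizer needs no moments.}
The inequality $Z^{\fw}_{n,m}>t$ says that the path $k\mapsto T_k$ stays very close to a straight line on $[0,n]$. Cut $[0,n]$ into blocks of length about $Ln/t$, with $L$ a large constant. On most blocks the path must then look unlike Brownian motion, and bounded test functions can detect this. A conditional FCLT on each block makes the event exponentially unlikely in $t$. No strong approximation is involved.

\section{Theory}

\subsection{General theory}

Throughout, $Y_i=Y_0\circ\tau^i$ for an invertible ergodic shift $\tau$, and $(Y_i)$ is adapted to an increasing filtration $\F_i=\tau^{-i}\F_0$. Write $P_i=\E[\,\cdot\mid\F_i]-\E[\,\cdot\mid\F_{i-1}]$. Given a norming function $b$ and a sequence $(U_n)$, interpolated linearly, let
\[
w^U_{i,\ell}(u)=\frac{U_{i+\ell u}-U_i}{b(\ell)},\qquad u\in[0,1].
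\]
We use two alternative dependence conditions.
\begin{itemize}
\item[(Q)] \emph{Quenched FCLT.} For some nondecreasing $b>0$, regularly varying with index $1/2$, we have $\E[h(w^S_{0,\ell})\mid\F_0]\to\E h(W)$ a.s.\ as $\ell\to\infty$, for every bounded Lipschitz $h:C[0,1]\to\mathbb R$.
\item[(H)] \emph{Hannan's condition.} $Y_0\in L^2$, $\E[Y_0\mid\F_{-\infty}]=0$, $\sum_{s\ge0}\|P_0Y_s\|_2<\infty$, and $\sigma=\|\sum_{s\ge0}P_0Y_s\|_2>0$. Here $\sigma^2$ is the long-run variance, and we set $b(x)=\sigma\sqrt x$.
\end{itemize}
The regularity of $b$ is no restriction, since the norming sequence in any FCLT is asymptotic to such a function.

\begin{assumption}\label{ass}
If $j=\fw$, condition (Q) or (H) holds, and
\begin{equation}\label{eq:Rfw}
nR_{1:n}=o\big(b(n/\log\log n)\big)\quad\text{a.s.}
\end{equation}
If $j=\tb$, one of the following holds.
\begin{itemize}
\item[(i)] Condition (H) holds, $R_{1:n}=o(n^{-1/2})$ a.s., $(R_{i+1:i+m})_{i\ge0}$ is stationary for each $m$, and for each $K$,
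\begin{equation}\label{eq:R3}
\max_{m\le n\le Km}\sum_{I\in\mathcal I_{n,m}}|I|^2R_I^2=o_{\P}(m^2).
\end{equation}
\item[(ii)] The $Y_i$ are i.i.d., $S_n/b(n)\Rightarrow N(0,1)$ for some norming function $b$, and $R\equiv0$.
\end{itemize}
\end{assumption}

Under (H), condition \eqref{eq:Rfw} reads $R_{1:n}=o((n\log\log n)^{-1/2})$. The forward remainders need not be stationary, adapted or integrable, and may live on an extension of the probability space.

\begin{theorem}[Time-uniform self-normalized inference]\label{thm:main}
Let Assumption~\ref{ass} hold for $j$, and let $\rho$ be any continuous weight.
\begin{itemize}
\item[(a)] $M^j_m\Rightarrow M^j$ in $[0,\infty]$ as $m\to\infty$.
\item[(b)] $\limsup_{x\to\infty}Z^j(x)/\rho(x)=c_j$ a.s. Hence $M^j$ is a.s.\ finite if $c_j<\infty$, and a.s.\ infinite otherwise.
\item[(c)] Let $c_j<\infty$. The law of $M^j$ has no atom other than possibly $c_j$, so \eqref{eq:goal} holds whenever $q_{1-\alpha}>c_j$. For $(j,\rho)=(\fw,\rho_{\fw})$ and $(\tb,\rho_{\LIL})$ there is no atom, and \eqref{eq:goal} holds for all $\alpha\in(0,1)$.
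\end{itemize}
\end{theorem}

By \eqref{eq:mono}, the sufficient growth conditions of \citet{KS} are also necessary among nondecreasing weights. In particular, $\limsup Z^{\fw}(x)/\log\log x=2$ a.s.

The exceptional atom in (c) can occur. Take $j=\tb$ and $\rho=\max(a,\rho_*)$, where $\rho_*(x)^2=4\log\log x+8\log\log\log x$ for large $x$. Then $c_{\tb}=1$, while Kolmogorov's integral test and \eqref{eq:V3} below give $Z^{\tb}(x)\le\rho_*(x)$ eventually. So $\P(M^{\tb}=1)\to1$ as $a\to\infty$.

For independent data our dependence and moment assumptions cannot be weakened.

\begin{theorem}[Characterization]\label{thm:iff}
Let the $X_i$ be i.i.d., let the $\hth_I$ be block means, and fix $\theta\in\mathbb R$ and $j\in\{\fw,\tb\}$. Then $M_m^j\Rightarrow M^j$ for every continuous weight if and only if $X_1$ lies in the domain of attraction of the normal law and $\E X_1=\theta$.
\end{theorem}

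By \citet{GGM}, the same condition characterizes asymptotic standard normality of Student's statistic.

\subsection{Examples}\label{sec:ex}

\noindent\textbf{Physical dependence.}
The physical dependence coefficients of a centered causal process satisfy $\|P_0Y_s\|_2\le\delta^Y_2(s)$ \citep{Wu}. So $\sum_s\delta_2^Y(s)<\infty$ and a positive long-run variance give (H).

Suppose also, as \citet{KS} do, that the remainder array is stationary and $\|R_I\|_r\le C|I|^{-1/2-\eta}$, with $r>4$ and $1/r<\eta<1/2$. The Borel--Cantelli lemma gives $R_{1:n}=O(n^{-1/2-\delta})$ a.s.\ for some $\delta>0$. Each sum in \eqref{eq:R3} has $L^{r/2}$-norm $O(m^{2-2\eta})$, so the maximum exceeds $\eps m^2$ with probability $O(m^{1-r\eta})\to0$. Their assumption therefore implies ours, and Theorem~\ref{thm:main} contains their Theorem~3.1.

\medskip\noindent\textbf{Projective conditions.}
Let $Y_0\in L^2$ be centered with $\lim\E S_n^2/n=\sigma^2>0$. Then (Q) holds with $b(x)=\sigma\sqrt x$ if $\sum_nn^{-3/2}\|\E[S_n\mid\F_0]\|_2<\infty$ \citep[Section~2.2]{CM}. This covers ergodic martingale differences. It also holds if $\sum_k\|Y_0\E[Y_k\mid\F_0]\|_1<\infty$ \citep[Theorem~2.1]{DMP}.

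\medskip\noindent\textbf{Mixing sequences and Markov chain Monte Carlo.}
Here the infinite horizon requires nothing beyond the FCLT.

\begin{corollary}\label{cor:beta}
Let $(Y_i)$ be $\beta$-mixing, at any rate, with $w^S_{0,\ell}\Rightarrow W$ for some norming function $b$. If \eqref{eq:Rfw} holds, then so does Theorem~\ref{thm:main} for $j=\fw$. In particular, the theorem applies to the averages of a function along an aperiodic positive Harris recurrent chain, from any initial state, whenever the stationary chain satisfies the FCLT.
\end{corollary}

\noindent\textbf{Lag-one coefficient.}
For the lag-one sample autocorrelation, \citet{KS} require more than sixteen moments and geometric decay. Four moments and summability are enough.

\begin{proposition}\label{prop:lag}
Let $(X_i)$ be causal with $\E X_0^4<\infty$, $\sum_s\delta_4^X(s)<\infty$ and $v=\operatorname{Var}X_0>0$. Let $\theta$ be its lag-one autocorrelation and $\hth_I$ the usual sample version, set to zero on constant blocks. Put $\widetilde X_i=X_i-\E X_i$ and $Y_i=(\widetilde X_{i-1}\widetilde X_i-\theta\widetilde X_i^2)/v$. If $(Y_i)$ has positive long-run variance, Assumption~\ref{ass} holds for both normalizers.
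\end{proposition}

\subsection{Limits of the theory}

One might hope that the ordinary FCLT always suffices. It does not.

\begin{proposition}\label{prop:counter}
\begin{itemize}
\item[(a)] There is a centered stationary causal process with four moments that satisfies the FCLT with $b(x)=\sqrt x$, and whose sample mean has $M^{\fw}_m=\infty$ a.s.\ for $\rho=\rho_{\fw}$ and every $m$.
\item[(b)] There is a bounded function of an aperiodic positive recurrent Markov chain that satisfies (Q), and whose sample mean has $M_m^{\tb}=\infty$ a.s.\ for every $m$ and every weight $\rho(x)=O(\sqrt{\log x})$.
\item[(c)] For every $q$ there is an estimator of the mean of i.i.d.\ $N(0,1)$ data with $R_{1:n}=O((n\log\log n)^{-1/2})$ and $M_m^{\fw}>q$ a.s.\ for $\rho=\rho_{\fw}$ and every $m$.
\end{itemize}
\end{proposition}

\section{Discussion}

\citet{KS} compare their normalizers by computational cost and interval width. Our results add robustness as a third criterion. For the chain in Proposition~\ref{prop:counter}(b), the forward sequence has asymptotically exact coverage, while the three-block sequence has coverage zero for every burn-in.

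Some questions remain open. We prove necessity only for i.i.d.\ data, and only when convergence is required for all weights. With infinite variance, our three-block result covers only the i.i.d.\ mean. We do not treat the nonstationary processes of \citet{GL}, and we give no rate of convergence in $m$.

\appendix
\section{Proofs}

We drop the index $j$ where it is fixed. We repeatedly use the maximal ergodic inequality: for stationary $\xi_i\ge0$,
\begin{equation}\label{eq:ME}
\P\Big(\sup_n\frac1n\sum_{i=0}^{n-1}\xi_i>y\Big)\le\frac{\E\xi_0}y .
\end{equation}

\subsection{Martingale approximation and finite horizons}

Under (H), put $D_i^{(s)}=P_iY_{i+s}$, $G_n=\sum_{i=1}^n\sum_{s\ge0}D_i^{(s)}$ and $F_n=S_n-G_n$. The martingale $G$ has stationary ergodic increments of variance $\sigma^2$, so it satisfies (Q) by Section~\ref{sec:ex}. For a sequence $U$ define
\[
\osc_{N,\ell}(U)=\frac1{N\sqrt\ell}\sum_{a=0}^{N-1}\max_{0\le u\le\ell}|U_{a\ell+u}-U_{a\ell}|.
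\]

\begin{lemma}\label{lem:osc}
Assume (H), allowing $\sigma=0$. Let $N_p$ and $\ell_{p,m}$ be positive integers with $\sum_pe^{-\gamma N_p}<\infty$ for some $\gamma>0$, and $\inf_p\ell_{p,m}\to\infty$ as $m\to\infty$. Then $\sup_p\osc_{N_p,\ell_{p,m}}(F)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $U$ be any martingale with stationary increments $d_i\in L^2$, and let $A_n=\frac13\sum_{i\le n}(d_i^2+2\E[d_i^2\mid\text{past}])$. The inequality $e^{x-x^2/6}\le1+x+x^2/3$ of \citet{Delyon} shows that
\begin{equation}\label{eq:super}
\exp(\lambda U_n-\lambda^2A_n/2)\ \text{ is a supermartingale for each }\lambda\in\mathbb R .
\end{equation}
By Ville's inequality, the square root of its supremum has mean at most $2$. Applying this conditionally on each block, to $\pm\lambda$, gives
\[
\E\exp\big(\tfrac12\lambda N\sqrt\ell\,\osc_{N,\ell}(U)-\tfrac14\lambda^2A_{N\ell}\big)\le4^N .
\]
Suppose $\|d_1\|_2=1$. By \eqref{eq:ME}, $\sup_nA_n/n\le y^{3/2}$ outside an event of probability $y^{-3/2}$. Taking $\lambda=(y\ell)^{-1/2}$ yields
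\[
\P\big(\sup_p\osc_{N_p,\ell_{p,m}}(U)>y\big)\le y^{-3/2}+\sum_p\big(4e^{-\sqrt y/4}\big)^{N_p}.
\]
The right side is integrable at infinity. By homogeneity, $\E\sup_p\osc_{N_p,\ell_{p,m}}(U)\le C\|d_1\|_2$, with $C$ depending only on $(N_p)$.

Now $F=\sum_sF^{(s)}$, where $F_n^{(s)}=\sum_{i=1}^n(D^{(s)}_{i-s}-D^{(s)}_i)$ is a difference of two such martingales. The terms with $s>s_0$ contribute at most $2C\sum_{s>s_0}\|P_0Y_s\|_2$ in mean, uniformly in $m$. For fixed $s$ we have $F_n^{(s)}=g_0-g_n$, where $g_n=\sum_{i=n-s+1}^nD_i^{(s)}$ is stationary and in $L^2$. By Cauchy--Schwarz, for every $B>0$,
\[
\osc_{N,\ell}(F^{(s)})\le\frac{2B}{\sqrt\ell}+4\sup_n\Big(\frac1n\sum_{i=0}^{n-1}g_i^2\mathbf 1\{|g_i|>B\}\Big)^{1/2}.
\]
Let $m\to\infty$, then $B\to\infty$ using \eqref{eq:ME}, and finally $s_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:finite}
Under Assumption~\ref{ass}, for integers $1\le K_0<K$,
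\[
\max_{K_0m\le n\le Km}Z_{n,m}/\rho(n/m)\ \Rightarrow\ \max_{K_0\le x\le K}Z(x)/\rho(x).
\]
\end{lemma}

\begin{proof}
In every case $S_{mx}/b(m)\Rightarrow W(x)$ in $C[0,K]$. Under (H), this follows from Lemma~\ref{lem:osc} with the single pair $(N,\ell)=(1,Km)$. In the i.i.d.\ case, the central limit theorem implies the FCLT. Since $\max_{n\le Km}|T_n-S_n|=o(b(m))$ a.s., the same convergence holds for $T$.

In the three-block case (i), $\sqrt{2nm}\,\hV_{n,m}$ is a Euclidean norm. Deleting the remainders changes it by at most $(\sum_I|I|^2R_I^2)^{1/2}+m\sqrt n|R_{1:n}|$. This is $o_{\P}(m)$ uniformly in $m\le n\le Km$, so we may delete them. The statistics are then Riemann-sum versions of their Brownian counterparts. As $V^j$ is a.s.\ continuous and positive on $[1,K]$, the continuous mapping theorem applies.
\end{proof}

\subsection{Test functions for nearly linear paths}

For $w\in C[0,1]$ let $Q_\mu(w)=\min_{c\in\mathbb R}\int_0^1(w(u)-\mu u-c)^2du$. Its square root is $1$-Lipschitz in $w$, for the supremum norm, and in $\mu$. For bounded $h$ put $\Lambda(h)=\log\E e^{h(W)}$.

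\begin{lemma}\label{lem:test}
For each $\eps\in(0,1)$ there are $L\ge1$ and a finite family $\mathcal H$ of bounded Lipschitz functions on $C[0,1]$ with the following property. If a probability measure $\nu$ satisfies $\int Q_\mu\,d\nu\le\mu^2/L^2$ for some $\mu\in\mathbb R$, then
\[
\int h\,d\nu\ge\Lambda(h)+(1-\eps)L/2\quad\text{for some }h\in\mathcal H .
\]
\end{lemma}

\begin{proof}
Expanding white noise in the basis $\sqrt2\sin(k\pi u)$ gives $Q_\mu(W)=\sum_{k\ge1}(\xi_k-\mu a_k)^2/(k\pi)^2$. Here the $\xi_k$ are i.i.d.\ $N(0,1)$, $a_k^2=8/(k\pi)^2$ for odd $k$, and $a_k=0$ for even $k$. Hence
\[
\E e^{-L^2Q_\mu(W)/2}=\Big(\frac L{\sinh L}\Big)^{1/2}\exp\Big\{-\frac{\mu^2}2\Big(1-\frac2L\tanh\frac L2\Big)\Big\}.
\]

Suppose $|\mu|\le32\sqrt L$. A fine enough finite grid in this range contains a point $\mu'$ with
\[
\tfrac12L^2\int Q_{\mu'}\,d\nu\le\tfrac12\big(|\mu|+L|\mu-\mu'|\big)^2\le\tfrac12\mu'^2+1 .
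\]
Take $h=-\min(L^2Q_{\mu'}/2,B)$, with $B$ so large that truncation increases $\Lambda(h)$ by at most $1$. Then $\int h\,d\nu-\Lambda(h)\ge L/2-\frac12\log(4L)-1026$.

Suppose $|\mu|>32\sqrt L$. If $\|w\|_\infty\le4\sqrt L$, then $Q_\mu(w)^{1/2}\ge|\mu|/\sqrt{12}-|\mu|/8\ge|\mu|/8$. So $\nu(\|w\|_\infty\le4\sqrt L)\le64/L^2$. Take a Lipschitz $h$ with values in $[0,L]$, equal to $0$ for $\|w\|_\infty\le2\sqrt L$ and to $L$ for $\|w\|_\infty\ge4\sqrt L$. Then $\int h\,d\nu\ge L-64/L$ and $e^{\Lambda(h)}\le1+4e^Le^{-2L}$.

In both cases the claim follows for large $L$.
\end{proof}

\subsection{Late times}

\begin{lemma}\label{lem:late}
Under Assumption~\ref{ass}, for every $q>c_j$,
\[
\lim_{k_0\to\infty}\limsup_{m\to\infty}\P\Big(\sup_{n\ge2^{k_0}m}Z_{n,m}/\rho(n/m)>q\Big)=0 .
\]
\end{lemma}

\begin{proof}
For $k\ge2$ put $t_k=\min(q\rho_k,8\log k)$. Since $q>c_j$, there is $\vartheta<1$ with $\sum_ke^{-\vartheta J(t_k)}<\infty$. In particular $t_k\to\infty$. Fix a small $\eps$ with $1/\eps\in\mathbb N$. Cover $[2^km,2^{k+1}m]$ by the $1/\eps$ \emph{windows} $[n_0,(1+\eps)n_0]$ with $n_0=(1+i\eps)2^km$, $0\le i<1/\eps$.

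We shall find events $\Omega=\Omega_{m,k_0}$ with $\lim_{k_0}\limsup_m\P(\Omega^c)=0$ such that, for large $k_0$, every window with $k\ge k_0$ satisfies
\begin{equation}\label{eq:window}
\P\big(\Omega\cap\{Z_{n,m}>t_k\text{ for some $n$ in the window}\}\big)\le Ce^{-(1-C_0\eps)J(t_k)} .
\end{equation}
Here $C_0$ is absolute and $C$ does not depend on $k$ or $m$. Choosing $\eps$ with $1-C_0\eps\ge\vartheta$ and summing over the windows then proves the lemma. Below, $t=t_k$, and ``for large $k$'' is uniform in $m$.

\medskip\noindent\textbf{Forward normalizer.}
Take $L$ and $\mathcal H$ from Lemma~\ref{lem:test}, and let
\[
N=\Big\lfloor\frac t{(1+\eps)^2L}\Big\rfloor,\qquad\ell=\Big\lfloor\frac{n_0}{N+1}\Big\rfloor .
\]
Write $\operatorname{av}$ for the average over $0\le i<N\ell$. Suppose $Z_{n,m}>t$ for some $n$ in the window. With $\widetilde T_v=T_v-vT_n/n$, this means $\sum_{v=1}^n\widetilde T_v^2<nT_n^2/t^2$. Put $\mu=\ell T_n/(nb(\ell))$. Then $Q_\mu(w^T_{i,\ell})\le\ell^{-1}b(\ell)^{-2}\int_i^{i+\ell}\widetilde T_v^2dv$. Also $\int_0^n\widetilde T_v^2dv\le\sum_{v=1}^n\widetilde T_v^2$ by convexity. For large $k$ it follows that
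\[
\operatorname{av}Q_\mu(w^T_{i,\ell})\le\mu^2\Big(\frac n{N\ell}\Big)^3\frac{N^2}{t^2}\le\frac{\mu^2}{L^2}.
\]
Lemma~\ref{lem:test}, applied to the empirical measure of these paths, gives
\begin{equation}\label{eq:dev}
\operatorname{av}h(w^T_{i,\ell})\ge\Lambda(h)+(1-\eps)L/2\quad\text{for some }h\in\mathcal H .
\end{equation}

Let $U=S$ under (Q) and $U=G$ under (H), and put $\psi_{i,\ell}(h)=\log\E[e^{h(w^U_{i,\ell})}\mid\F_i]$. Let $\Omega$ be the event that, for all windows with $k\ge k_0$ and all $h\in\mathcal H$,
\[
\operatorname{av}|\psi_{i,\ell}(h)-\Lambda(h)|+\operatorname{av}|h(w^T_{i,\ell})-h(w^U_{i,\ell})|\le\eps L/2 .
\]
We check that $\P(\Omega)\to1$ as $m\to\infty$. Since $t_k\le8\log k$, we have $\ell\ge cn_0/\log\log n_0$ for some $c>0$. So the smallest $\ell$ tends to infinity.

As $U$ satisfies (Q), the bounded variables $\sup_{\ell\ge\ell_0}|\psi_{0,\ell}(h)-\Lambda(h)|$ tend to zero a.s.\ and in mean as $\ell_0\to\infty$. Applying \eqref{eq:ME} to their shifts controls the first average in all windows at once.

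For the second average, use that $h$ is Lipschitz. By \eqref{eq:Rfw} and regular variation,
\[
\|w^{T-S}_{i,\ell}\|_\infty\le2\max_{v\le n_0}v|R_{1:v}|/b(\ell)\to0\quad\text{a.s.,}
\]
uniformly over the windows. Under (H) there is the further term $\operatorname{av}\|w^F_{i,\ell}\|_\infty\le6\sigma^{-1}\osc_{N+1,\ell}(F)$. It tends to zero in probability, uniformly over the windows, by Lemma~\ref{lem:osc}. That lemma applies because $\sum_ke^{-t_k/2}<\infty$.

It remains to bound the probability of \eqref{eq:dev} on $\Omega$. Fix $h$ and put $\zeta_i=h(w^U_{i,\ell})-\psi_{i,\ell}(h)$. Successive conditioning gives $\E\exp(\sum_{p=0}^{N-1}\zeta_{a+p\ell})=1$ for each $0\le a<\ell$. Jensen's inequality over $a$ gives $\E\exp(N\operatorname{av}\zeta_i)\le1$. On $\Omega$, inequality \eqref{eq:dev} forces $\operatorname{av}\zeta_i\ge(1-2\eps)L/2$ for some $h$. This has probability at most
\[
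|\mathcal H|e^{-(1-2\eps)NL/2}\le Ce^{-(1-4\eps)t/2},
\]
which is \eqref{eq:window}.

\medskip\noindent\textbf{Three-block normalizer, case (i).}
Put $s=t/\sqrt2$, so that $J(t)=s^2/2$. Let $U_i=\sqrt m(\hth_{i+1:i+m}-\theta)$, and let $A_n$ be the process in \eqref{eq:super} for the martingale $G$. Let $\Omega$ be the event that, for all $n$ in all windows with $k\ge k_0$,
\[
|T_n-G_n|\le\eps\sigma s\sqrt{n_0},\qquad A_n\le(1+\eps)\sigma^2n,\qquad\frac1n\sum_{i=0}^{n-m}U_i^2\ge(1-\eps)^2\sigma^2 .
\]
With $N=\lceil t^2\rceil$ and $\ell=\lceil2n_0/N\rceil$, we have $\max_{n\le2n_0}|F_n|\le Cs\sqrt{n_0}\osc_{N,\ell}(F)$. So the first condition holds with probability tending to one, by Lemma~\ref{lem:osc} and $T_n-S_n=o(\sqrt n)$. The second follows from the ergodic theorem.

For the third, choose $\phi(u)=\min(u^2,B)$ with $\bar\phi=\E\phi(\sigma W(1))>(1-\eps)\sigma^2$. Replacing $\phi(U_i)$ by $\phi_i=\phi((S_{i+m}-S_i)/\sqrt m)$ costs at most $C\min(1,\sqrt m|R_{i+1:i+m}|)$. These errors are stationary with mean tending to zero, so \eqref{eq:ME} makes all their averages small. Next let $\xi_a$ be the average of $\phi_i$ over $aKm\le i<(a+1)Km$. By the FCLT,
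\[
\E|\xi_0-\bar\phi|\to\E\Big|\frac1K\int_0^K\phi\big(\sigma(W(u+1)-W(u))\big)du-\bar\phi\Big|=O(K^{-1/2}).
\]
Apply \eqref{eq:ME} to $|\xi_a-\bar\phi|$. The complete groups in $[0,n-m]$ miss a fraction at most $(K+1)2^{-k_0}$ of $n$. Letting $m$, $k_0$ and $K$ tend to infinity, in this order, proves $\lim_{k_0}\limsup_m\P(\Omega^c)=0$.

Keep only the blocks of full length in $\hV_{n,m}$. On $\Omega$, the triangle inequality gives $\sqrt2\,\hV_{n,m}\ge(1-\eps)\sigma-\sqrt m|T_n|/n$. Since $s\sqrt{m/n}\le s2^{-k/2}\to0$, the event $Z_{n,m}>t$ forces $|T_n|>(1-2\eps)\sigma s\sqrt{n_0}$ for large $k$. Hence $|G_n|>(1-3\eps)\sigma s\sqrt{n_0}$, while $A_n\le(1+\eps)^2\sigma^2n_0$. By \eqref{eq:super} and Ville's inequality, this occurs in the window with probability at most $2\exp\{-(1-3\eps)^2s^2/(2(1+\eps)^2)\}$.

\medskip\noindent\textbf{Three-block normalizer, case (ii).}
Let $\Omega$ be the whole space, and again $s=t/\sqrt2$. Grouping $\mathcal I_{n,m}$ by the offset $a$ modulo $m$ gives $m$ partitions of $1{:}n$. Let $v_{a,n}^2$ be the sum of the squared block sums of $Y$ in partition $a$, and put $v_n^2=m^{-1}\sum_av_{a,n}^2$. Since $\sum_I|I|^2\le m^2n$, we have $\sqrt{2n}\,\hV_{n,m}\ge v_n-|S_n|\sqrt{m/n}$.

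For large $k$, the event $Z_{n,m}>t$ therefore forces $|S_n|>(1-\eps)sv_n$. A fraction at least $\eps$ of the offsets have $v_{a,n}^2\le v_n^2/(1-\eps)$. By Markov's inequality for the number of such offsets, it suffices to bound, for each fixed $a$, the probability that
\begin{equation}\label{eq:offset}
|S_n|>(1-2\eps)s\,v_{a,n}\quad\text{for some $n$ in the window.}
\end{equation}

Let $r=\lfloor n_0/(ms^2)\rfloor$, which tends to infinity with $k$. Let $\xi_1,\xi_2,\dots$ be the sums over the full blocks of offset $a$, divided by $b(rm)$. Put $\xi_i'=\xi_i\mathbf 1\{|\xi_i|\le\eps/2\}$. The $\xi_i$ are i.i.d., and $\xi_1+\dots+\xi_r\Rightarrow N(0,1)$ along any sequence of pairs $(k,m)$ with $k\to\infty$. The classical normal convergence criterion for null arrays thus gives, uniformly in $m$,
\[
r\P(|\xi_1|>\eps/2)\to0,\qquad r\E\xi_1'\to0,\qquad r\E\xi_1'^2\to1 .
\]
For large $k$, each partition has between $p_-=(1-\eps)rs^2$ and $p_+=(1+2\eps)rs^2$ full blocks, and at most two others. Consider three events.
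\begin{enumerate}
\item More than $\eps^2s^2/2$ indices $i\le p_+$ have $|\xi_i|>\eps/2$. The expected number is $o(s^2)$, so the binomial tail bound gives probability at most $e^{-s^2}$.
\item $\sum_{i\le p_-}\xi_i'^2<(1-3\eps)s^2$. The mean lies in $[(1-2\eps)s^2,s^2]$ and the summands lie in $[0,\eps^2/4]$. Chernoff's bound gives probability at most $e^{-2s^2}$.
\item $\max_{p\le p_+}|\sum_{i\le p}\xi_i'|>(1-6\eps)s^2$. The means add up to $o(s^2)$ and the variances to at most $(1+3\eps)s^2$. Bernstein's maximal inequality gives probability at most $2e^{-(1-C_0\eps)s^2/2}$.
\end{enumerate}
Outside these events, $v_{a,n}\ge(1-3\eps)s\,b(rm)$. Apply Cauchy--Schwarz to the at most $\eps^2s^2$ large or incomplete blocks. This gives
\[
|S_n|\le(1-6\eps)s^2b(rm)+\eps s\,v_{a,n}\le(1-2\eps)s\,v_{a,n},
\]
so \eqref{eq:offset} fails. This proves \eqref{eq:window}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

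The Marcinkiewicz--Zygmund law for one-dependent variables gives $\int_0^x(W(u+1)-W(u))^2du=x+O(x^{3/4})$ a.s. Also $W(x)/x=O(x^{-1/4})$, and the two boundary integrals in $V^{\tb}$ are $O(\log x)$. Thus
\begin{equation}\label{eq:V3}
2V^{\tb}(x)^2=1+O(x^{-1/4})\quad\text{a.s.}
\end{equation}
In (b) we may therefore replace $Z^{\tb}$ by $\widetilde Z^{\tb}(x)=\sqrt{2/x}\,|W(x)|$. We also set $\widetilde Z^{\fw}=Z^{\fw}$.

\begin{lemma}\label{lem:lower}
There is $c_0>0$ such that the following holds for large $t$ and $0<x'\le xt^{-10}$. There are an event $A$, determined by the increments of $W$ on $[x',x]$, and an event $B$ with $\P(B)\le e^{-t^3}$, such that $\widetilde Z^j(x)>t-1$ on $A\setminus B$. Moreover, $\P(A)\ge c_0e^{-t/2}$ if $j=\fw$, and $\P(A)\ge c_0t^{-1}e^{-t^2/4}$ if $j=\tb$.
\end{lemma}

\begin{proof}
Put $y=x-x'$, $\xi=|W(x)-W(x')|/\sqrt y$ and $B=\{\max_{u\le x'}|W(u)|>t^{-3}\sqrt y\}$. The reflection principle gives the bound on $\P(B)$. Off $B$ we have $|W(x)|\ge\sqrt y(\xi-t^{-3})$. For $j=\tb$, take $A=\{\xi>t/\sqrt2\}$.

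For $j=\fw$, let $V$ be the forward normalizer at time $y$ of the Brownian motion restarted at $x'$, and take $A=\{\xi>\max(tV,1)\}$. Extend the restarted bridge by zero to $[0,x']$. Off $B$, it differs from $B_x$ by at most $\sqrt y(2t^{-3}+t^{-10}\xi)$. Hence, on $A\setminus B$,
\[
\frac1{Z^{\fw}(x)}\le\frac{V+2t^{-3}+t^{-10}\xi}{\xi-t^{-3}}\le\frac{t^{-1}+3t^{-3}}{1-t^{-3}}<\frac1{t-1}.
\]
The variables $\xi$ and $V$ are independent, and $\E e^{-\lambda^2V^2/2}=(\lambda/\sinh\lambda)^{1/2}$. Craig's formula $\P(\xi>z)=\frac2\pi\int_0^{\pi/2}e^{-z^2/(2\cos^2\varphi)}d\varphi$, restricted to $\varphi\le t^{-1/2}$, gives
\[
\P(\xi>tV)\ge\frac2\pi\int_0^{t^{-1/2}}\Big(\frac{t/\cos\varphi}{\sinh(t/\cos\varphi)}\Big)^{1/2}d\varphi\ge2c_0e^{-t/2}.
\]
Chernoff's bound with $\lambda=2t$ gives $\P(V<1/t)=O(\sqrt t\,e^{-t})$. Subtracting proves the bound on $\P(A)$.
\end{proof}

\noindent\textbf{Part (b).}
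Apply Lemmas~\ref{lem:finite} and~\ref{lem:late} to means of i.i.d.\ $N(0,1)$ data. By the portmanteau theorem, $\P(\sup_{x\ge2^{k_0}}Z(x)/\rho(x)>q)\to0$ for each $q>c_j$. So the upper limit is at most $c_j$.

Now let $0<c<c_j$, and choose $\eta>0$ with $\sum_ke^{-(1+2\eta)J(c\rho_k)}=\infty$. There are arbitrarily large integers $t$ with
\[
\#\{k:c\rho_k\le t-1\}\ge e^{(1+\eta)J(t)} .
\]
Otherwise the series would be dominated by a constant plus $\sum_te^{(1+\eta)J(t)-(1+2\eta)J(t-2)}<\infty$. Select $p=\lceil t^2e^{J(t)}\rceil$ of these indices, all at least $t$ and at mutual distances at least $t$. Let $x_1<\dots<x_p$ minimize $\rho$ on the corresponding dyadic intervals, and let $x_0=1$. Then $x_i/x_{i-1}\ge2^{t-1}\ge t^{10}$.

Lemma~\ref{lem:lower} applies to each pair $(x_{i-1},x_i)$, and the events $A_i$ are independent. With probability at least $1-e^{-c_0t}-pe^{-t^3}$, some $x_i\ge2^t$ therefore has $\widetilde Z(x_i)>t-1\ge c\rho(x_i)$. Letting $t\to\infty$ shows that the upper limit is at least $c$ a.s.

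\medskip\noindent\textbf{Part (a).}
Let $M_{[K]}=\max_{1\le x\le K}Z(x)/\rho(x)$, which increases to $M$. Lemma~\ref{lem:finite} gives $\liminf_m\P(M_m>q)\ge\P(M>q)$ for every finite $q$. For $q<c_j$ the right side equals $1$, by (b). For $q>c_j$, Lemmas~\ref{lem:finite} and~\ref{lem:late} give $\limsup_m\P(M_m>q)\le\P(M\ge q)$. This proves (a).

\medskip\noindent\textbf{Part (c).}
We have $M\ge c_j$ a.s. On $\{M>c_j\}$, part (b) gives $M=M_{[K]}$ for some integer $K$. So for the first claim it suffices that each $M_{[K]}$ is atomless.

Write $W(u)=B_K(u)+\xi u$ on $[0,K]$, where $\xi$ is Gaussian and independent of $B_K$. The normalizers on $[1,K]$ do not depend on $\xi$. Given $B_K$, the variable $M_{[K]}$ is thus a maximum of absolute values of nonconstant affine functions of $\xi$. Such a function is convex and constant on no interval, so it takes each value at most twice. Hence $M_{[K]}$ is atomless.

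For $\rho_{\fw}$ we have $c_{\fw}=2$. Apply Lemma~\ref{lem:lower} with $x_i=i^i$ and $t_i=2\rho_{\fw}(x_i)+1$, noting that $x_i/x_{i-1}\ge i\ge t_i^{10}$ eventually. The independent events $A_i$ have probability at least $c/(i\log i)$, and $\sum_i\P(B_i)<\infty$. So $Z^{\fw}(x_i)>2\rho_{\fw}(x_i)$ infinitely often, and $M^{\fw}>2$ a.s.

For $\rho_{\LIL}$ we have $c_{\tb}=1$. By Kolmogorov's integral test, $W(x)^2>x(2\log\log x+1)$ for arbitrarily large $x$. Together with \eqref{eq:V3}, this gives $M^{\tb}>1$ a.s. The coverage statements now follow from (a). \qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Put $Y_i=X_i-\theta$. Sufficiency is contained in Theorem~\ref{thm:main}, because (Q) is the ordinary FCLT for i.i.d.\ data. For necessity, assume convergence for all weights. This excludes $Y_1\equiv0$.

\medskip\noindent\textbf{Step 1: a limiting path.}
Let $\Gamma_m=|S_{2m}|+(\sum_{i\le2m}Y_i^2)^{1/2}$, $y_{mi}=Y_i/\Gamma_m$ and $w_m(x)=\sum_{i\le mx}y_{mi}$ on $[0,2]$. The pairs $(w_m(2),\sum_{i\le2m}y_{mi}^2\delta_{y_{mi}})$ take values in a compact set. So every subsequence has a further one along which they converge in law, say to $(2\eta,\varsigma^2\delta_0+\sum_i\beta_i^2\delta_{\beta_i})$. By the theorem of \citet{Kallenberg} on exchangeable sums, $w_m$ then converges in law in $D[0,2]$ to
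\[
w(x)=\eta x+\varsigma B^\circ(x/2)+\sum_i\beta_i\big(\mathbf 1\{U_i\le x\}-x/2\big).
\]
Here the Brownian bridge $B^\circ$, the i.i.d.\ uniform variables $U_i$ on $[0,2]$, and the coefficients are independent. We order the $|\beta_i|$ decreasingly. By normalization, the coefficients do not all vanish.

Let $Z_w$ denote the functional $Z^j$ with $w$ in place of $W$. For either normalizer,
\begin{equation}\label{eq:Zw}
Z_w(x)^2=\frac{w(x)^2}{a_0(x)-2a_1(x)w(x)+a_2(x)w(x)^2},\qquad1\le x\le2 .
\end{equation}
The $a_i$ are Lipschitz on $[1,2]$, and $a_i(x)$ depends only on the path on $[0,x)$. If $w$ is not linear on $[0,1]$, the quadratic $a_0-2a_1y+a_2y^2$ is positive for all $y$.

\medskip\noindent\textbf{Step 2: comparison with the Brownian statistic.}
Let $f\ge0$ be continuous and vanish outside $(1,2)$, and put $\Phi_m(f)=\max_nf(n/m)Z_{n,m}$. For the weight $\rho=(f+\delta/\rho_{\fw})^{-1}$, the statistic $M_m$ differs from $\Phi_m(f)$ by at most $\delta\sup_nZ_{n,m}/\rho_{\fw}(n/m)$. This supremum is tight by hypothesis. Letting $\delta\to0$ gives $\Phi_m(f)\Rightarrow\sup fZ$. The convergence is joint in finitely many $f$, since $\max_i\Phi_m(f_i)/z_i=\Phi_m(\max_if_i/z_i)$ for $z_i>0$.

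Let $f$ range over the tent functions with rational vertices. Along a further subsequence, $(w_m,(\Phi_m(f))_f)$ converges in law to $(w,(\sup fZ^*)_f)$, where $Z^*$ is a copy of $Z$ on a suitable space. If $w$ is not linear on $[0,1]$, continuous mapping in \eqref{eq:Zw} gives $\sup fZ_w=\sup fZ^*$ for all these $f$. The two functions then agree at the continuity points of $Z_w$. By right-continuity, almost surely,
\begin{equation}\label{eq:same}
Z_w=Z^*\text{ on }(1,2)\quad\text{whenever $w$ is not linear on $[0,1]$.}
\end{equation}

\medskip\noindent\textbf{Step 3: the limit has no jumps.}
We use an elementary fact. Suppose a right-continuous function $y$ solves $p_2y^2+p_1y+p_0=0$ on an interval, with Lipschitz coefficients and $p_0$ nowhere zero. Then $y$ is Lipschitz on some subinterval. Indeed, $1/y$ solves a monic quadratic. Either its discriminant vanishes identically, or on some subinterval its roots are Lipschitz and separated, and right-continuity makes $1/y$ follow one of them. Applied to \eqref{eq:Zw} for $W$, this fact shows that $(Z^*)^2$ is a.s.\ not Lipschitz on $(1,2)$.

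Suppose that, with positive probability, $\varsigma=0$ and only finitely many $\beta_i$ are nonzero. If none is, then $w$ is linear and nonzero. This forces $\Phi_m(f)\to\infty$, contradicting tightness. Otherwise, all jumps fall in $(0,1)$ with positive conditional probability. Then $Z_w^2$ is Lipschitz on $(1,2)$, contradicting \eqref{eq:same}.

So a.s.\ either $\varsigma>0$ or there are infinitely many jumps. Consequently neither $w$ nor $\widetilde w=w-\beta_1\mathbf 1\{U_1\le\cdot\,\}$ is Lipschitz on any interval. By \eqref{eq:same}, $Z_w$ is a.s.\ continuous on $(1,2)$.

Suppose $\beta_1\ne0$ with positive probability. If also $x=U_1\in(1,2)$, equating $Z_w(x-)$ and $Z_w(x)$ in \eqref{eq:Zw} gives
\[
2a_1(x)\widetilde w(x)\big(\widetilde w(x)+\beta_1\big)=a_0(x)\big(2\widetilde w(x)+\beta_1\big),
\]
with $a_0,a_1$ computed from $\widetilde w$. Since $U_1$ is independent of $(\widetilde w,\beta_1)$, this identity holds for almost every $x\in(1,2)$. By right-continuity it holds for every such $x$. As $a_0\beta_1\ne0$, the fact above makes $\widetilde w$ Lipschitz on some interval, a contradiction. Hence $\beta_1=0$ and $\varsigma>0$ a.s.

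\medskip\noindent\textbf{Step 4: conclusion.}
Since the subsequence was arbitrary, $\max_{i\le n}Y_i^2/\sum_{i\le n}Y_i^2\to0$ in probability and $S_n/(\sum_{i\le n}Y_i^2)^{1/2}$ is tight, along even $n$. The first statement extends to odd $n$ by covering $1{:}n$ with two blocks of length $n-1$. By \citet{OBrien}, it is equivalent to $Y_1$ lying in the domain of attraction of the normal law. Then $\E|Y_1|<\infty$, so $\sum_{i\le n}Y_i^2=o(n^2)$ a.s. Tightness now forces $\E Y_1=0$. \qed

\subsection{Proofs for the examples}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Use the natural filtration. Let $\Delta_s$ be the total variation distance between the law of $(Y_i)_{i>s}$ given $\F_0$ and its unconditional law. It decreases in $s$, and $\E\Delta_s\to0$ by $\beta$-mixing. So $\Delta_s\to0$ a.s. Deleting $Y_1,\dots,Y_s$ changes $w^S_{0,\ell}$ by at most $\sum_{i\le s}|Y_i|/b(\ell)\to0$. For bounded Lipschitz $h$, it follows that
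\[
\limsup_{\ell\to\infty}\big|\E[h(w^S_{0,\ell})\mid\F_0]-\E h(W)\big|\le2\|h\|_\infty\Delta_s\quad\text{a.s.}
\]
This proves (Q).

The transition laws of an aperiodic positive Harris chain converge in total variation from every state. Hence the stationary chain is $\beta$-mixing. Moreover, a chain with any initial state can be coupled to agree with it from some finite time on. Under this coupling, $nR_{1:n}=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lag}]
We may assume $\E X_0=0$. The components of $\xi_i=(X_i,X_i^2-v,X_{i-1}X_i-\theta v)$ have summable $L^2$ dependence coefficients, by H\"older's inequality. So (H) holds for $Y$. The partial sums of $\xi$ satisfy the FCLT, and they are $O(\sqrt{n\log\log n})$ a.s.\ by the law of the iterated logarithm under Hannan's condition \citep{Cuny}.

For $I=a{:}a'$, let $\Sigma_I=\sum_{i\in I}\xi_i$ and $\bar\xi_I=\Sigma_I/|I|$. If $|\bar\xi_I|$ is below a small constant $\delta_0$, expanding the ratio gives
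\[
|I||R_I|\le C\big(|\bar\xi_I||\Sigma_I|+|X_{a-1}X_a|+|\bar\xi_I|(|X_a|+|X_{a'}|)\big).
\]
Thus $nR_{1:n}=O(\log\log n)$ a.s.

For \eqref{eq:R3} it suffices that $\max_{I\subset1:Km}|I||R_I|=o_{\P}(\sqrt m)$. We have $\max_I|\Sigma_I|=O_{\P}(\sqrt m)$ and $\max_{0\le i\le Km}X_i^2=o_{\P}(\sqrt m)$. So the blocks with $|\bar\xi_I|\le\delta<\delta_0$ contribute $\delta O_{\P}(\sqrt m)+o_{\P}(\sqrt m)$. The other blocks have $|I|\le|\Sigma_I|/\delta=O_{\P}(\sqrt m)$. Tightness in the FCLT then gives $|\Sigma_I|=o_{\P}(\sqrt m)$, uniformly over them. Since $|\hth_I|\le1$, they satisfy $|I||R_I|\le(C+2/\delta)|\Sigma_I|$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\noindent\textbf{Part (a).}
Let $n_k=4^k$ for $k\ge1$. Take independent variables $e_i\sim N(0,1)$ and $\xi^{(k)}_i\sim\mathrm{Bernoulli}(1/(kn_k))$. Let $h_k$ equal $1$ on $[0,n_k)$, $-1$ on $[n_k,2n_k)$ and $0$ elsewhere. Define
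\[
Y_i^{(k)}=k^{1/8}2^{-k}\sum_sh_k(i-s)\xi_s^{(k)},\qquad Y_i=e_i+\sum_kY_i^{(k)} .
\]
The number of successes of $\xi^{(k)}$ among $3n_k$ consecutive indices has $L^4$-norm $O(k^{-1/4})$. So the series converges in $L^4$. Each success adds a tent of height $k^{1/8}2^k$ and length $2n_k$ to the partial sums $S^{(k)}$ of $Y^{(k)}$. For $n\le n_k$ we bound its slope, and for $n\ge n_k$ its height on each stretch of length $n_k$. This gives
\[
\Big\|\max_{i\le n}|S_i^{(k)}|\Big\|_4\le C\sqrt n\,k^{-1/8}\min(n/n_k,n_k/n)^{1/4}.
\]
The sum over $k$ is $o(\sqrt n)$, so $Y$ satisfies the FCLT.

Let $A_k$ be the event that $\xi^{(k)}$ has exactly one success in $(-2n_k,n_k]$, and that it lies in $(-n_k/2,0]$. These events are independent with $\P(A_k)\asymp1/k$. On $A_k$ we have $S_i^{(k)}=k^{1/8}2^{-k}i$ for $i\le n_k/2$.

The event $B_k=\{\max_{i\le n_k}|S_i-S_i^{(k)}|>k^{1/16}2^k\}$ is independent of $A_k$ and has probability $O(k^{-1/4})$. So $\sum_k\P(A_k\cap B_k)<\infty$, and $A_k\setminus B_k$ occurs infinitely often. On that event $Z^{\fw}_{n_k/2,m}\ge k^{1/16}/4-1/2$, whereas the weight is $O(\log k)$.

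\medskip\noindent\textbf{Part (b).}
Take i.i.d.\ integers $H_i\ge0$ with $\P(H_1=0)>0$ and $\P(H_1>x)\asymp(x^2\log\log x)^{-1}$ as $x\to\infty$. The $i$th cycle outputs an independent random sign, then $H_i$ values $+1$, then $H_i$ values $-1$. The type of the current cycle and the position within it form an aperiodic positive recurrent chain. Let $Y$ be its stationary output.

Up to a bounded term, $S_n$ differs from the sum of the completed cycles' signs by at most the current $H_i$. Since $\max_{i\le n}H_i=o_{\P}(\sqrt n)$, the FCLT holds with $\sigma^2=1/\E(2H_1+1)$. The proof of Corollary~\ref{cor:beta} gives (Q).

On the other hand, $\sum_i\P(H_i>a\sqrt{i\log i})=\infty$ for every $a$. The $i$th cycle occurs at time $(1+o(1))i\E(2H_1+1)$, and the first $i$ signs sum to $O(\sqrt{i\log\log i})$. Hence $\limsup|S_n|/\sqrt{n\log n}=\infty$ a.s. Since $|Y_i|\le1$, we have $(\hV^{\tb}_{n,m})^2\le2m$ for all $n$, and the claim follows.

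\medskip\noindent\textbf{Part (c).}
Write $S_k=W(k)$, and fix $a>\max(4,32q)$. For $i\ge2$ let $n_i=\lceil e^{i^2}\rceil$, $\lambda_i=\log\log n_i$ and $\mu_i=\frac12\sqrt{\lambda_i/n_i}$. For $i\ge3$ and $n_{i-1}<k\le n_i$, set $\hth_{1:k}=\mu_i$ if $|S_k/k-\mu_i|\le a(k\lambda_i)^{-1/2}$. In all other cases set $\hth_{1:k}=S_k/k$. The remainder has the stated order.

Let $A_i$ be the event that $|W(u)-W(n_{i-1})-\mu_i(u-n_{i-1})|\le3\sqrt{n_i/\lambda_i}$ on $[n_{i-1},n_i]$. The Cameron--Martin formula for symmetric sets and the bound $\P(\max_{[0,1]}|W|\le x)\ge\frac2\pi e^{-\pi^2/(8x^2)}$ give
\[
\P(A_i)\ge\tfrac2\pi\exp\big(-\lambda_i/8-\pi^2\lambda_i/72\big)\ge c/i .
\]
By independence, $A_i$ occurs infinitely often.

The law of the iterated logarithm makes the times $k\le n_{i-1}$ negligible. So for large $i$, on $A_i$, both $|S_k-\mu_ik|$ and $|T_k-\mu_ik|$ are at most $4\sqrt{n_i/\lambda_i}$ for all $k\le n_i$. Then $\hth_{1:k}=\mu_i$ for $16n_i/a^2\le k\le n_i$. Therefore
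\[
Z^{\fw}_{n_i,m}\ge\frac{\frac12\sqrt{n_i\lambda_i}}{(16/a)\sqrt{n_i/\lambda_i}}=\frac{a\lambda_i}{32}.
\]
Since $\rho_{\fw}(n_i/m)\sim\lambda_i$, we obtain $M^{\fw}_m\ge a/32>q$. \qed

\begin{thebibliography}{99}\small
\bibitem[Abadir and Paruolo(1997)]{AP} K.~M. Abadir and P.~Paruolo. Two mixed normal densities from cointegration analysis. \emph{Econometrica} 65:671--680, 1997.
\bibitem[Bibaut et~al.(2024)]{BKL} A.~Bibaut, N.~Kallus and M.~Lindon. Near-optimal non-parametric sequential tests and confidence sequences with possibly dependent observations. arXiv:2212.14411, 2024.
\bibitem[Cuny(2015)]{Cuny} C.~Cuny. A compact LIL for martingales in 2-smooth Banach spaces with applications. \emph{Bernoulli} 21:374--400, 2015.
\bibitem[Cuny and Merlev\`ede(2014)]{CM} C.~Cuny and F.~Merlev\`ede. On martingale approximations and the quenched weak invariance principle. \emph{Ann. Probab.} 42:760--793, 2014.
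\bibitem[Dedecker et~al.(2014)]{DMP} J.~Dedecker, F.~Merlev\`ede and M.~Peligrad. A quenched weak invariance principle. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50:872--898, 2014.
\bibitem[Delyon(2009)]{Delyon} B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14:752--779, 2009.
\bibitem[Donsker and Varadhan(1977)]{DV} M.~D. Donsker and S.~R.~S. Varadhan. On laws of the iterated logarithm for local times. \emph{Comm. Pure Appl. Math.} 30:707--753, 1977.
\bibitem[Ge and Liu(2026)]{GL} M.~Ge and Y.~Liu. Time-uniform dependent central limit theory. arXiv:2610.29288, 2026.
\bibitem[Gin\'e et~al.(1997)]{GGM} E.~Gin\'e, F.~G\"otze and D.~M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25:1514--1531, 1997.
\bibitem[Gnettner and Kirch(2025)]{GK} F.~Gnettner and C.~Kirch. A new and flexible class of sharp asymptotic time-uniform confidence sequences. \emph{Statist. Probab. Lett.} 226:110462, 2025.
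\bibitem[Griffin and Kuelbs(1989)]{GrK} P.~S. Griffin and J.~D. Kuelbs. Self-normalized laws of the iterated logarithm. \emph{Ann. Probab.} 17:1571--1601, 1989.
\bibitem[Hannan(1979)]{Hannan} E.~J. Hannan. The central limit theorem for time series regression. \emph{Stochastic Process. Appl.} 9:281--289, 1979.
\bibitem[Jain and Pruitt(1975)]{JP} N.~C. Jain and W.~E. Pruitt. The other law of the iterated logarithm. \emph{Ann. Probab.} 3:1046--1049, 1975.
\bibitem[Kallenberg(1973)]{Kallenberg} O.~Kallenberg. Canonical representations and convergence criteria for processes with interchangeable increments. \emph{Z. Wahrsch. Verw. Gebiete} 27:23--36, 1973.
\bibitem[Kiefer et~al.(2000)]{KVB} N.~M. Kiefer, T.~J. Vogelsang and H.~Bunzel. Simple robust testing of regression hypotheses. \emph{Econometrica} 68:695--714, 2000.
\bibitem[Kutta and Shao(2026)]{KS} T.~Kutta and X.~Shao. Anytime-valid inference for time series via self-normalization. arXiv:2611.26536, 2026.
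\bibitem[Lobato(2001)]{Lobato} I.~N. Lobato. Testing that a dependent process is uncorrelated. \emph{J. Amer. Statist. Assoc.} 96:1066--1076, 2001.
\bibitem[O'Brien(1980)]{OBrien} G.~L. O'Brien. A limit theorem for sample maxima and heavy branches in Galton--Watson trees. \emph{J. Appl. Probab.} 17:539--545, 1980.
\bibitem[Robbins and Siegmund(1970)]{RS} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41:1410--1429, 1970.
\bibitem[Q.-M. Shao(1997)]{Shao97} Q.-M. Shao. Self-normalized large deviations. \emph{Ann. Probab.} 25:285--328, 1997.
\bibitem[X. Shao(2010)]{Shao10} X.~Shao. A self-normalized approach to confidence interval construction in time series. \emph{J. R. Stat. Soc. B} 72:343--366, 2010.
\bibitem[Waudby-Smith et~al.(2024)]{WS} I.~Waudby-Smith, D.~Arbour, R.~Sinha, E.~H. Kennedy and A.~Ramdas. Time-uniform central limit theory and asymptotic confidence sequences. \emph{Ann. Statist.} 52:2613--2640, 2024.
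\bibitem[Wu(2005)]{Wu} W.~B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102:14150--14154, 2005.
\end{thebibliography}

\end{document}
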